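\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\add{\operatorname{\mathsf{add}}}
\def\ann{\operatorname{Ann}}
\def\ass{\operatorname{Ass}}
\def\c{\mathfrak{c}}
\def\cm{\operatorname{\mathsf{CM}}}
\def\D{\mathsf{D}}
\def\depth{\operatorname{depth}}
\def\E{\mathcal{E}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\F{\mathcal{F}}
\def\fl{\operatorname{\mathsf{fl}}}
\def\ge{\geqslant}
\def\H{\mathrm{H}}
\def\Hom{\operatorname{Hom}}
\def\image{\operatorname{Im}}
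\def\K{\mathcal{K}}
\def\kernel{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\SS{\mathcal{S}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\T{\mathcal{T}}
\def\tf{\operatorname{\mathsf{tf}}}
\def\Tor{\operatorname{Tor}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\begin{document}
\title{When is a subcategory closed under kernels?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over an arbitrary commutative noetherian ring, we classify the subcategories of finitely generated modules that are closed under direct summands, extensions and the functors $\Hom(N,-)$.
Each of them is determined by the zeroth and first local cohomology of its objects.
It is closed under kernels apart from one kind of exception, which arises exactly at regular points of height two.
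We also prove that closedness under direct summands, extensions and multiplication by prime ideals forces closedness under submodules.
As applications, we build the residue field of a local ring of positive depth out of the quotient by any integrally closed ideal primary to the maximal ideal, and we obtain a form of Herzog's theorem on two-dimensional quotient singularities that holds in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian ring, and write $\mod R$ for the category of finitely generated $R$-modules.
Several kinds of subcategories of $\mod R$ are governed by $\spec R$.
The Serre subcategories were classified by Gabriel \cite{G}, and the torsionfree ones by Takahashi \cite{T}.
Kobayashi and Saito \cite{KS1,KS2} treated the {\em KE-closed} subcategories, that is, those closed under kernels and extensions.
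They proved that such a subcategory is determined by the depths of the localizations of its objects, and they listed all of them when $R$ is $(S_2)$-excellent.

One may ask how much closedness these theorems really need.
Stanley and Wang \cite{SW} showed that cokernels and extensions suffice for the Serre property.
Iima, Matsui, Shimada and Takahashi \cite{IMST} showed that, given direct summands and extensions, closedness under the functors $N\otimes-$ is enough.
They also introduced the dual condition: $\X$ is {\em $\Hom$-ideal} if $\Hom(N,X)\in\X$ for all $N\in\mod R$ and $X\in\X$.
Under additional hypotheses they proved that such a subcategory is Serre.
Without them the class is much larger, as it contains every KE-closed subcategory.
Our main result determines this class over every ring.
It combines Theorems \ref{support} and \ref{class}.

\begin{thm}\label{i1}
Let $R$ be a commutative noetherian ring.
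Let $\X$ be a $\Hom$-ideal subcategory of $\mod R$ closed under direct summands and extensions.
\begin{enumerate}[\rm(1)]
\item
A module $M\in\mod R$ lies in $\X$ if and only if, whenever $\H^i_\p(M_\p)\ne0$ with $\p\in\spec R$ and $i\in\{0,1\}$, there is $X\in\X$ with $\H^i_\p(X_\p)\ne0$.
\item
The subcategory $\X$ fails to be closed under kernels if and only if there is a prime ideal $\p$ such that $R_\p$ is regular of dimension two and the direct summands of the modules $X_\p$ with $X\in\X$ are exactly the direct sums of a free module and a module of finite length.
\item
The subcategories $\X$ of this kind correspond bijectively to the pairs $(\K,\Sigma)$, where $\K$ is KE-closed and $\Sigma$ is any set of prime ideals $\p$ such that $R_\p$ is regular of dimension two and $\ass\K_\p=\{0,\p R_\p\}$.
\end{enumerate}
\end{thm}

Thus the expected dual of the theorem of \cite{IMST} holds precisely when $R$ has no regular point of height two.
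For a KE-closed subcategory, (1) recovers the reconstruction theorem of \cite{KS2}.
The proof given there uses centers of endomorphism rings.
These belong to the subcategory because they are kernels, so they are not available to us.

It was asked in \cite[Question 3.3]{IMST} whether images, kernels and extensions force a subcategory to be torsionfree.
Enomoto \cite{E} proved that images and extensions do.
Our second theorem, contained in Theorem \ref{torf}, shows that very few images are needed.

\begin{thm}\label{i2}
Let $\X$ be a subcategory of $\mod R$ closed under direct summands and extensions.
If $\p X\in\X$ for all $X\in\X$ and $\p\in\spec R$, then $\X$ is closed under submodules.
\end{thm}

The other theme of \cite{IMST} is to find modules that build all modules of finite length, or all torsionfree modules, by direct summands and extensions.
This was done there for powers of the maximal ideal of a one-dimensional local ring with Cohen--Macaulay tangent cone and infinite residue field, and for the conductors of two families of numerical semigroup rings.
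The next theorem removes these restrictions and adds a result in dimension two; see Corollary \ref{ideals} and Theorem \ref{herzog}.
Here $\ext M$ denotes the subcategory of modules built out of $M$ in this way.

\begin{thm}\label{i3}
Let $(R,\m)$ be a commutative noetherian local ring.
\begin{enumerate}[\rm(1)]
\item
Assume $\depth R>0$.
If an $\m$-primary ideal $I$ is integrally closed or a power of $\m$, then $\ext R/I$ consists of all modules of finite length.
\item
If $R$ is reduced of dimension one with module-finite integral closure, and $\c$ is the conductor, then $\ext\c$ consists of all torsionfree modules.
\item
If $R\subseteq S$ is a module-finite extension with $S$ regular local of dimension two, then $\ext S$ consists of all maximal Cohen--Macaulay $R$-modules.
\end{enumerate}
\end{thm}

When $R$ is the ring of invariants of a finite group of invertible order, Herzog's theorem \cite{H} says that direct summands alone suffice in (3).
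Our statement includes wild quotient singularities.

The paper is arranged as follows.
Section \ref{s2} shows that membership in a subcategory closed under direct summands and extensions is detected by three-term complexes of flat modules, so that extensions seldom have to be constructed by hand.
Section \ref{s3} derives Theorem \ref{i2} from a flatness criterion.
Section \ref{s4} develops the main tool, which carries the exactness of such a complex from the punctured spectrum to the closed point.
Theorem \ref{i1} is proved in Section \ref{s5}, and Theorem \ref{i3} in Section \ref{s6}.

\begin{conv}
Rings other than endomorphism rings are commutative and noetherian.
A module need not be finitely generated unless it is said to lie in $\mod R$.
Subcategories are strictly full subcategories of $\mod R$ containing $0$.
The zero module has depth $\infty$.
\begin{enumerate}[(i)]
\item
A subcategory is {\em extension-closed} if it is closed under both direct summands and extensions.
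The smallest one containing a collection $\SS$ is $\ext\SS$.
It is {\em torsionfree} if it is closed under submodules and extensions.
\item
We write $\add X$ for the direct summands of the modules $X^{\oplus n}$, and $\fl R$, $\tf R$, $\cm(R)$ for the finite length, torsionfree and maximal Cohen--Macaulay modules in $\mod R$.
\item
For a subcategory $\X$, the sets $\supp\X$ and $\ass\X$ are the unions over its objects, and $\X_\p$ consists of the direct summands of the modules $X_\p$ with $X\in\X$.
\item
The formula $\ass\Hom(N,X)=\supp N\cap\ass X$ for $N,X\in\mod R$ and other basic facts from \cite{BH} are used without comment.
\end{enumerate}
\end{conv}

\section{Detecting extension closures}\label{s2}

This section describes every extension-closed subcategory by the vanishing of certain functors, and records how such subcategories localize and henselize.

\begin{dfn}
A {\em test complex} is a complex $F=(F_1\xrightarrow{\alpha}F_0\xrightarrow{\beta}F_{-1})$ of flat $R$-modules.
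For a module $M$ put
$$
Z(M)=\kernel(M\otimes\beta),\qquad\H_F(M)=Z(M)/\image(M\otimes\alpha).
$$
We say that $F$ is {\em exact on $M$} if $\H_F(M)=0$.
The modules in $\mod R$ on which $F$ is exact form an extension-closed subcategory.
\end{dfn}

For a subcategory $\X$ closed under finite direct sums, let $\varinjlim\X$ be the class of direct limits of modules in $\X$.
By Lenzing \cite[Proposition 2.1]{L}, a module $W$ lies in $\varinjlim\X$ if and only if every map to $W$ from a finitely generated module factors through a module in $\X$.
By Lazard's theorem, $X\otimes P\in\varinjlim\X$ for $X\in\X$ and $P$ flat.
The next lemma is well known; see \cite{AT}.

\begin{lem}\label{lim}
If $\X$ is extension-closed, then $\varinjlim\X$ is closed under extensions.
\end{lem}

\begin{proof}
Let $0\to W'\to W\to W''\to0$ be exact with $W',W''\in\varinjlim\X$, and consider a map $N\to W$ with $N\in\mod R$.
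Factoring $N\to W''$ through $\X$ and pulling back, we may assume $W''\in\X$.
Write $W'=\varinjlim X_i$ with $X_i\in\X$.
As $\Ext^1(W'',-)$ commutes with direct limits, $W$ is a direct limit of extensions of $W''$ by the $X_i$, and these lie in $\X$.
\end{proof}

Bondarko and Sosnilo \cite{BS} proved that extension-closed classes in a triangulated category are zero sets of cohomological functors, and related descriptions by $\Tor$-orthogonality appear in \cite{AT}.
We need the following concrete form.
Its proof is a small object argument in the manner of \cite{ET}.

\begin{thm}\label{detect}
Let $\X$ be extension-closed and $M\in\mod R$.
If every test complex that is exact on $\X$ is exact on $M$, then $M\in\X$.
\end{thm}

\begin{proof}
Assume $M\notin\X$.
We work in the derived category $\D$ of all $R$-modules, and put $Y_0=M$.
Given $Y_n$, let $S_n\to Y_n$ be the sum of all morphisms $X\to Y_n$, where $X$ runs through representatives of the modules in $\X$, and let $Y_{n+1}$ be its cone.
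Complete the composite $M\to Y_n$ to an exact triangle $W_n\to M\to Y_n\to W_n[1]$.
Then $W_0=0$, and the octahedral axiom gives exact triangles $W_n\to W_{n+1}\to S_n\to W_n[1]$.
By Lemma \ref{lim}, each $W_n$ is a module in $\varinjlim\X$.
In particular, $Y_n$ has cohomology only in degrees $-1$ and $0$.

Let $Y$ be the homotopy colimit of the $Y_n$.
For $N\in\mod R$, the functor $\Hom_\D(N,-)$ commutes with uniformly bounded direct sums.
Hence $\Hom_\D(N,Y)=\varinjlim\Hom_\D(N,Y_n)$, which is zero for $N\in\X$ by construction.
If $M\to Y$ were zero, then some $M\to Y_n$ would be zero and $W_n\to M$ would split.
The identity of $M$ would then factor through $\X$, contrary to $M\notin\X$.
So $\Hom_\D(M,Y)\ne0$.

Let $I$ be a bounded below injective resolution of $Y$, and let $(-)^\vee$ be the dual with respect to an injective cogenerator.
The modules $F_i=(I^i)^\vee$ are flat, and $N\otimes F_i\cong\Hom(N,I^i)^\vee$ for $N\in\mod R$.
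The resulting test complex satisfies $\H_F(N)\cong\Hom_\D(N,Y)^\vee$, so it is exact on $\X$ and not on $M$.
\end{proof}

The following lemma is essentially in \cite[Section 3]{KS2}.

\begin{lem}\label{loc}
Let $\X$ be extension-closed.
\begin{enumerate}[\rm(1)]
\item
Each $\X_\p$ is extension-closed, and it is $\Hom$-ideal if $\X$ is.
\item
Let $U\subseteq\spec R$ and $M\in\mod R$.
If $M_\p\in\X_\p$ for all $\p\in U$, then some map $X\to M$ with $X\in\X$ is a split epimorphism at every $\p\in U$.
If $U=\spec R$, then $M\in\X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functors $\Hom$ and $\Ext^1$ commute with localization.
In particular, every extension of $X''_\p$ by $X'_\p$ has the same middle term, up to isomorphism, as the localization of an extension of $X''$ by $X'$.
Direct summands are handled by adding complements.

(2) A map $X\to M$ is a split epimorphism at $\p$ exactly when $\Hom(M,X)\to\Hom(M,M)$ is surjective at $\p$.
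This condition is open and $U$ is quasi-compact, so a finite sum of maps will do.
If $U=\spec R$, then that sum splits.
\end{proof}

\begin{lem}\label{hens}
Let $R$ be local with henselization $R^h$, and put $M^h=R^h\otimes M$.
For an extension-closed $\X$, let $\X^h$ consist of the direct summands of the modules $X^h$ with $X\in\X$.
Then $\X^h$ is extension-closed, and it is $\Hom$-ideal if $\X$ is.
If $M\in\mod R$ and $M^h\in\X^h$, then $M\in\X$.
\end{lem}

\begin{proof}
The ring $R^h$ is a direct limit of \'etale $R$-algebras $A$.
Let $Y\in\mod A$, and write $Y=\varinjlim Y_i$ as an $R$-module with $Y_i\in\mod R$.
As $A$ is separable, $A\otimes_RY\to Y$ splits $A$-linearly.
Therefore $Y$ is a direct summand of some $A\otimes Y_i$.

It follows that every module in $\mod R^h$ is a direct summand of some $N^h$ with $N\in\mod R$.
This gives the assertion on the $\Hom$-ideal property.
Next, an extension of $X''^h$ by $X'^h$, with $X',X''\in\X$, is induced from an extension $Y$ of $A\otimes X''$ by $A\otimes X'$ for some $A$.
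By Lemma \ref{lim} we may take the $Y_i$ in $\X$, so $R^h\otimes_AY\in\X^h$.
Hence $\X^h$ is extension-closed.
Finally, $M\in\add X$ means that the composition map $\Hom(X,M)\otimes\Hom(M,X)\to\End(M)$ is surjective, and this descends from $R^h$.
\end{proof}

\section{Torsionfree subcategories}\label{s3}

In this section we prove Theorem \ref{i2}.
The point is a flatness criterion in which a faithful module replaces the ring.
It is a relative of Ferrand's descent theorem \cite{F}.
We shall use the following diagram chase several times: for $L_1\subseteq L_2\subseteq L$, if the inclusions $L_1\subseteq L$ and $L_2/L_1\subseteq L/L_1$ stay injective after tensoring with $C$, then so does $L_2\subseteq L$.

\begin{lem}\label{flat0}
A module $C$ is flat if the following hold for every prime ideal $\p$.
\begin{enumerate}[\rm(a)]
\item
The $R/\p$-module $C/\p C$ is torsionfree.
\item
The $R_\p/\p^nR_\p$-module $C_\p/\p^nC_\p$ is flat for all $n>0$.
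\end{enumerate}
\end{lem}

\begin{proof}
By prime filtrations, it suffices to show that each monomorphism $R/\p\to L$ in $\mod R$ stays injective after tensoring with $C$.
By (a) this can be checked after localizing at $\p$.
For large $n$ the map $\kappa(\p)\to L_\p/\p^nL_\p$ is injective, and (b) applies.
\end{proof}

\begin{prop}\label{flat}
Let $X\in\mod R$ be faithful, and let $C$ be any module.
If $IX\otimes C\to X\otimes C$ is injective for every product $I$ of prime ideals, then $C$ is flat.
\end{prop}

\begin{proof}
We verify the conditions of Lemma \ref{flat0}.

(b) We may assume that $R$ is local with maximal ideal $\p=\m$.
For $j>0$ put $X'=X/\m^jX$ and $A=R/\ann X'$.
The map $\m X'\otimes C\to X'\otimes C$ is injective, since it arises from $\m X\otimes C\to X\otimes C$ on dividing by the images of $\m^jX\otimes C$.
Take a projective cover $0\to K\to P\to A\otimes C\to0$ over the artinian ring $A$.
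The image $N$ of $X'\otimes K$ in $X'\otimes P$ lies in $\m X'\otimes P$, and the kernel of $\m X'\otimes C\to X'\otimes C$ is $N/\m N$.
Hence $N=0$.
As $X'$ is faithful over $A$, we get $K=0$, so $A\otimes C$ is free.
Since $R$ embeds in some $X^{\oplus r}$, the Artin--Rees lemma gives $\ann X'\subseteq\m^n$ for large $j$.
This proves (b).

(a) By noetherian induction, assume (a) for the prime ideals strictly containing $\p$.
Then $C/IC$ is flat over $R/I$ whenever all prime ideals containing $I$ strictly contain $\p$, by Lemma \ref{flat0}.
Let bars denote reduction modulo $\p$.
As $\overline X_\p\ne0$, there are maps $u:\overline R\to\overline X$ and $v:\overline X\to\overline R$ such that $vu$ is multiplication by an element $c\ne0$ of $\overline R$.

Let $t\in\overline C$ satisfy $at=0$ with $a\in R\setminus\p$.
The ideal $J=\p+(a)$ contains a product $I$ of prime ideals containing $J$.
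The inclusions $IX\subseteq X$ and $JX/IX\subseteq X/IX$ stay injective after tensoring with $C$, and hence so does $JX\subseteq X$.
Dividing by the images of $\p X\otimes C$, we find that $a\overline X\otimes\overline C\to\overline X\otimes\overline C$ is injective.
Therefore $au(1)\otimes t=0$ in $a\overline X\otimes\overline C$.
Applying $v$ and the isomorphism $a\overline R\cong\overline R$, we get $ct=0$.
So $c$ kills all torsion elements of $\overline C$.

On the other hand, $\overline C/c^2\overline C$ is flat over $\overline R/(c^2)$, so the map $\overline C/c\overline C\xrightarrow{c}\overline C/c^2\overline C$ is injective.
Hence $t=ct'$ for some $t'\in\overline C$.
Since $t'$ is a torsion element as well, $t=0$.
\end{proof}

\begin{thm}\label{torf}
\begin{enumerate}[\rm(1)]
\item
For $X\in\mod R$ one has
$$
\ext\{IX\mid I\text{ is a product of prime ideals}\}=\{M\in\mod R\mid\ass M\subseteq\ass X\},
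$$
where the empty product $I=R$ is allowed.
\item
An extension-closed subcategory $\X$ is torsionfree if and only if $\p X\in\X$ for all $X\in\X$ and $\p\in\spec R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Y$ be the left-hand side of (1), and let $F$ be a test complex exact on $\Y$.
Let $C$ be the cokernel of $\alpha$.
Exactness on a module $Y$ means that $Y\otimes C\to Y\otimes F_{-1}$ is injective.
As $F_{-1}$ is flat, it follows that $IX\otimes C\to X\otimes C$ is injective for each product $I$ of prime ideals.
By Proposition \ref{flat}, the module $C/(\ann X)C$ is flat over $R/\ann X$.
So for each submodule $L$ of $X$ the composite $L\otimes C\to X\otimes C\to X\otimes F_{-1}$ is injective, and $F$ is exact on $L$.
Theorem \ref{detect} yields $L\in\Y$.
This proves the nontrivial half of (2).

It also shows that $\Y$ consists of the modules with a finite filtration whose factors embed in $X$.
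Thus $\Y$ is torsionfree with $\ass\Y=\ass X$.
A torsionfree subcategory contains every module whose associated primes lie in its own set of associated primes \cite[Theorem 4.1]{T}, so (1) follows.
\end{proof}

\section{Frames of test complexes}\label{s4}

Throughout this section, $(R,\m,k)$ is a local ring and $F$ is a test complex.
We say that $F$ is {\em strongly exact} on $X\in\mod R$ if it is exact on $\Hom(N,X)$ for all $N\in\mod R$.
Our aim is to pass from strong exactness on some modules to exactness on others.

\begin{lem}\label{pure}
Let $F$ be strongly exact on $X$, and put $E=\End(X)$.
Then $Z(E)$ is a flat right $E$-module, and the natural map $Z(E)\otimes_E\Hom(N,X)\to Z(\Hom(N,X))$ is bijective for all $N\in\mod R$.
\end{lem}

\begin{proof}
By flatness, $\Hom(N,X)\otimes F_i=\Hom(N,X\otimes F_i)$, and hence $Z(\Hom(N,X))=\Hom(N,Z(X))$.
Strong exactness thus says that every map $N\to Z(X)$ lifts to $X\otimes F_1$.
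Such a map factors through some $X^{\oplus n}$, so $Z(X)\in\varinjlim\add X$.
For $X'\in\add X$, the $E$-module $\Hom(X,X')$ is projective and $\Hom(X,X')\otimes_E\Hom(N,X)\cong\Hom(N,X')$.
Now pass to the direct limit.
\end{proof}

A family $(g_\lambda)$ of elements of $F_1$ defines a map $G\to F_1$ from a free module, and we denote the family by $G$ too.
Composing with $\alpha$ gives maps $\phi_Y:Y\otimes G\to Z(Y)$, natural in $Y$.

\begin{dfn}
Let $F$ be strongly exact on $X$, and assume that $E=\End(X)$ is local with residue division ring $D$.
We say that $G$ {\em spans} $X$ if $\phi_E\otimes_ED$ is surjective, and that $G$ is a {\em frame} for $X$ if $\phi_E\otimes_ED$ is bijective.
\end{dfn}

Since $F$ is exact on $E$, the family of all elements of $F_1$ spans $X$.
By linear algebra over $D$, frames exist, and they are exactly the minimal spanning families.

\begin{lem}\label{frame}
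Let $G$ be a frame for $X$.
\begin{enumerate}[\rm(1)]
\item
The map $\phi_X$ is injective, and its cokernel $W$ satisfies $\H^i_\m(W)=0$ for all $i$.
\item
If $\depth X\le1$, then $k\otimes G\to k\otimes F_0$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $Z(E)$ as a direct limit of finitely generated free $E$-modules $P_i$.
The restriction $E^{\oplus n}\to Z(E)$ of $\phi_E$ to a finite subfamily lifts to compatible maps $E^{\oplus n}\to P_i$ for large $i$.
These are injective after tensoring with $D$, and hence split injective.
So $\phi_E$ is a pure monomorphism.
Its cokernel $Q$ is therefore flat, and $Q\otimes_ED=0$.
By Lemma \ref{pure} we have $\phi_X=\phi_E\otimes_EX$, so $\phi_X$ is injective and $W=Q\otimes_EX$.
Computing with the \v Cech complex, we get $\H^i_\m(W)=Q\otimes_E\H^i_\m(X)$.
This vanishes, because $\H^i_\m(X)$ is a union of $E$-modules of finite length.

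(2) Put $t=\depth X$, and let $C$ be the cokernel of the injection $X\otimes G\to X\otimes F_0$.
The exact sequence $0\to W\to C\to X\otimes F_{-1}$ shows $\H^0_\m(C)=0$ when $t=1$.
So in both cases $t=0,1$ the map $\H^t_\m(X)\otimes G\to\H^t_\m(X)\otimes F_0$ is injective.
Since $k$ embeds in $\H^t_\m(X)$, the assertion follows.
\end{proof}

Frames for different modules are compared as follows.

\begin{lem}\label{link}
Let $F$ be strongly exact on $X$ and $X'$, both having local endomorphism rings.
If $\Hom(X,X')\ne0$, then every family that spans $X$ also spans $X'$.
Consequently, modules of this kind that lie on an oriented cycle of nonzero maps have the same frames.
\end{lem}

\begin{proof}
Put $E=\End(X)$, $E'=\End(X')$ and $B=\Hom(X,X')$, and let $G$ span $X$.
Some power of the radical of $E$ lies in $\m E$, so $Z(E)=\image\phi_E+\m Z(E)$.
As $F$ is exact on $B$, the module $Z(B)$ is generated by the elements $b\otimes\alpha(f)$ with $b\in B$ and $f\in F_1$.
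Such an element is the image of $1\otimes\alpha(f)\in Z(E)$ under the map $E\to B$ given by composition with $b$.
By naturality, $Z(B)=\image\phi_B+\m Z(B)$.
By Lemma \ref{pure} for $X'$, this means that $\phi_{E'}\otimes_{E'}B/\m B$ is surjective.
The nonzero finitely generated $E'$-module $B/\m B$ maps onto the residue division ring of $E'$, so $G$ spans $X'$.
Modules on a cycle thus have the same spanning families, and hence the same minimal ones.
\end{proof}

We come to the main result of the section.

\begin{prop}\label{key}
Let $\SS$ be a collection of modules in $\mod R$ with local endomorphism rings, on which $F$ is strongly exact, and which have a common frame $G$.
Let $M\in\mod R$ satisfy $M_\p\in(\ext\SS)_\p$ for all $\p\ne\m$.
Assume either that $\depth M\ge2$, or that $\depth M=1$ and $\SS$ contains a module of depth at most one.
Then $F$ is exact on $M$.
\end{prop}

\begin{proof}
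Write $W(Y)$ for the cokernel of $\phi_Y$.
Consider the modules $Y\in\mod R$ such that $F$ is exact on $Y$, the map $\phi_Y$ is injective, and $\H^i_\m(W(Y))=0$ for all $i$.
They form an extension-closed subcategory.
Indeed, let $0\to Y'\to Y\to Y''\to0$ be exact with $Y'$ and $Y''$ of this kind.
Then $Z(Y)\to Z(Y'')$ is surjective because $F$ is exact on $Y''$, and the snake lemma gives an exact sequence $0\to W(Y')\to W(Y)\to W(Y'')\to0$.
By Lemma \ref{frame}(1), all modules in $\ext\SS$ are of this kind.

We first show $\H^0_\m(W(M))=0$.
The kernel of $\phi_M$ vanishes at each $\p\ne\m$, so it is zero as $\depth M>0$.
Hence $\H^0_\m(W(M))$ embeds in the kernel of
$$
\H^1_\m(M)\otimes G\to\H^1_\m(M)\otimes F_0.
$$
If $\depth M\ge2$, then $\H^1_\m(M)=0$.
In the other case, $G\to F_0$ is injective after tensoring with $k$ by Lemma \ref{frame}(2).
By flatness it is then injective after tensoring with any module of finite length, and so with $\H^1_\m(M)$.

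Put $M_0=M$.
Using Lemma \ref{loc}(2) repeatedly, choose exact sequences $0\to M_{j+1}\to X_j\to M_j$ with $X_j\in\ext\SS$ such that $X_j\to M_j$ is a split epimorphism at every $\p\ne\m$.
Let $K_j$ and $I_j$ be the kernel and the image of $W(X_j)\to W(M_j)$.
As $W$ is additive and compatible with localization, the natural maps $I_j\to W(M_j)$ and $I_{j+1}\to K_j$ are bijective at every $\p\ne\m$.
Since $W(X_j)$ has no local cohomology, we get
$$
\H^i_\m(I_j)\cong\H^{i+1}_\m(K_j)\cong\H^{i+1}_\m(I_{j+1})\qquad(i\ge1).
$$
Local cohomology vanishes above $\dim R$, whence $\H^1_\m(I_0)=0$.
Now $W(M)/I_0$ is $\m$-torsion, so there is an exact sequence
$$
0=\H^0_\m(W(M))\to W(M)/I_0\to\H^1_\m(I_0)=0.
$$
Thus $Z(M)$ is the sum of the images of $Z(X_0)$ and $M\otimes G$.
Both lie in $\image(M\otimes\alpha)$, because $F$ is exact on $X_0$.
\end{proof}

\section{Hom-ideal subcategories}\label{s5}

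In this section we prove Theorem \ref{i1}.
For a local ring $A$, let $\E(A)$ consist of the direct sums of a finitely generated free module and a module of finite length.

\begin{rem}\label{elem}
\begin{enumerate}[(1)]
\item
If $\X$ is $\Hom$-ideal and extension-closed and $\p\in\ass\X$, then $\fl R_\p\subseteq\X_\p$.
Indeed, $\kappa(\p)$ is a direct summand of $\Hom(R/\p,X)_\p$ for some $X\in\X$.
\item
If $A$ is local and $\Hom_A(N,A)$ is free for all $N\in\mod A$, then $A$ is regular of dimension at most two.
This is because the kernel of any map of finitely generated free modules has the form $\Hom_A(N,A)$.
\item
Let $(A,\m)$ be regular of dimension two.
Then $\E(A)$ consists of the modules $M$ with $\H^1_\m(M)=0$, since this condition says that $M/\H^0_\m(M)$ is free.
The subcategory $\E(A)$ is $\Hom$-ideal and extension-closed.
It is not closed under kernels, as it contains $A$ and $A/\m$ but not $\m$.
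\end{enumerate}
\end{rem}

To apply Lemma \ref{link} we need cycles of nonzero maps.
The following proposition will supply them.

\begin{prop}\label{split}
Let $(R,\m,k)$ be local, and let $\X$ be $\Hom$-ideal and extension-closed.
Let $\T,\F\subseteq\X$ be subcategories such that $\Hom(\T,\F)=0$ and every module in $\X$ is isomorphic to $T\oplus Y$ with $T\in\T$ and $Y\in\F$.
\begin{enumerate}[\rm(1)]
\item
If $\Hom(\F,\T)\ne0$, then $R$ is regular of dimension one or two and $\X=\E(R)$.
\item
If $\Hom(\F,\T)=0$ and $\F\ne0$, then every module in $\T$ has depth at least two.
\end{enumerate}
\end{prop}

\begin{proof}
A module $X\in\X$ lies in $\T$ if and only if $\supp X\cap\ass\F=\emptyset$, and in $\F$ if and only if $\ass X\cap\supp\T=\emptyset$.
Hence $\T$ and $\F$ are $\Hom$-ideal and extension-closed.
Moreover $\Ext^1(\F,\T)=0$.
Indeed, if $0\to T\to T'\oplus Y'\to Y\to0$ is exact with $T,T'\in\T$ and $Y,Y'\in\F$, then $\Hom(\T,\F)=0$ forces the image of $T$ to be $T'$.

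(2) Let $T\in\T$ and $0\ne Y\in\F$.
Then $\supp Y\cap\ass T=\emptyset$, so $\Hom(Y/\m Y,T)=0=\Hom(\m Y,T)$.
Hence $\Ext^1(Y/\m Y,T)$ embeds in $\Ext^1(Y,T)=0$, and $\depth T\ge2$.

(1) Take any $\p$ in the nonempty set $\ass\T\cap\supp\F$.
Then $\kappa(\p)\in\T_\p$, so $Y_\p$ is free for every $Y\in\F$.
As $\F$ is $\Hom$-ideal, $R_\p$ is regular of dimension at most two by Remark \ref{elem}(2).
The dimension is positive, since $\p\notin\ass\F$.
If $\ass\T\cap\supp\F=\{\m\}$, then $\F=\add R$, so $\ass\T=\{\m\}$ and $\X=\E(R)$.
We may therefore assume $\p\ne\m$, and we derive a contradiction.

Choose $T\in\T$ with $\p T=0$ and $T_\p\ne0$, and a prime ideal $\q\supset\p$ with $\dim(R/\p)_\q=1$.
The kernel $\p_0$ of $R\to R_\p$ is a prime ideal.
Put $A=(R/\p_0)_\q$ and $B=(R/\p)_\q$.

\begin{claim*}
If $Y\in\F$ and $\p_0Y_\q=0$, then $Y_\q$ is a free $A$-module.
\end{claim*}

Let $P_2\to P_1\xrightarrow{\partial}P_0$ be the beginning of a minimal free resolution of $Y_\q$ over $R_\q$.
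We show that the entries of $\partial$ lie in $\p R_\q$.
If $\q\in\ass T$, then $Y_\q$ is free by the above, and $\partial=0$.
Otherwise $T_\q$ is a nonzero torsionfree $B$-module.
Put $L=\Hom(\image\partial,T_\q)$, and factor $\partial^*=\Hom(\partial,T_\q)$ as
$$
\Hom(P_0,T_\q)\xrightarrow{\rho}L\xrightarrow{\iota}\Hom(P_1,T_\q).
$$
Since $\T$ is $\Hom$-ideal, $\Ext^1(Y_\q,\Hom(L,T_\q))=0$.
This says that $\Hom(L,\rho)$ is surjective, so $\rho$ has a section $s$, and $\iota=\partial^*s$.
The map $\iota$ is injective and its cokernel embeds in $\Hom(P_2,T_\q)$, so $\H^1_\q(\iota)$ is injective.
But $\H^1_\q(\partial^*)$ kills the socle, by minimality.
Hence $\H^1_\q(L)$ has zero socle, and so it is zero.
As $L$ is torsionfree over the one-dimensional domain $B$, we get $L=0$.
Thus $\partial^*=0$, and the entries of $\partial$ lie in $\p R_\q$.
Since $Y_\p$ is free, it follows that $\partial_\p=0$.
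So the entries lie in $\p_0R_\q$, and $Y_\q\cong P_0\otimes A$.
The claim is proved.

Applying $\Hom(R/\p_0,-)$, we find $Y\in\F$ with $\p_0Y=0$ and $Y_\p\ne0$.
Then $Y_\q\cong A^{\oplus r}$ with $r>0$.
By the claim for the modules $\Hom(N,Y)$ and Remark \ref{elem}(2), the ring $A$ is regular of dimension at most two.
As $\p_0\subsetneq\p\subsetneq\q$, we have $\dim A=2$ and $B=A/(\pi)$ for a prime element $\pi$.
Pull back $0\to A\xrightarrow{\pi}A\to B\to0$ along a nonzero map $T_\q\to B$ that is not surjective.
We obtain an exact sequence $0\to A\to V\to T_\q\to0$ in which $V$ modulo its $A$-torsion is a proper ideal of $A$ strictly containing $(\pi)$.
This ideal is not free.

Now $V\oplus A^{\oplus(r-1)}$ is an extension of $T_\q$ by $Y_\q$.
So it is isomorphic to $(T'\oplus Y')_\q$ for some $T'\in\T$ and $Y'\in\F$.
The $A$-module $T'_\q$ is torsion because $\p_0\in\ass\F$, and $Y'_\q$ is free by the claim.
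Hence $V$ is free modulo torsion, a contradiction.
\end{proof}

\begin{prop}\label{local}
Let $(R,\m,k)$ be local, and let $\X$ be $\Hom$-ideal and extension-closed.
Let $M\in\mod R$ satisfy $M_\p\in\X_\p$ for all $\p\ne\m$.
For $i=0,1$, assume that $\H^i_\m(M)=0$ if $\H^i_\m$ vanishes on $\X$.
Then $M\in\X$.
\end{prop}

\begin{proof}
The hypotheses pass to the henselization, so by Lemma \ref{hens} we may assume that $R$ is henselian.
Indecomposable modules in $\mod R$ then have local endomorphism rings.
By Remark \ref{elem}(1) we have $\H^0_\m(M)\in\X$.
Replacing $M$ with $M/\H^0_\m(M)$, we may assume $\depth M\ge1$.
If $\depth M=1$, then $\X$ contains a module with nonzero $\H^1_\m$.
When $R$ is regular of dimension one or two and $\X=\E(R)$, these conditions force $M$ to be free, and we are done.
Exclude this case from now on.

For indecomposable $X,X'\in\X$, write $X\preceq X'$ if there is a chain of nonzero maps from $X$ to $X'$ through indecomposable modules in $\X$.
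Fix $X'$.
Let $\T$ consist of the finite direct sums of the indecomposable $X''$ with $X'\preceq X''$, and $\F$ of the finite direct sums of the other indecomposable modules in $\X$.
Then $\Hom(\T,\F)=0$, and Proposition \ref{split}(1) gives $\Hom(\F,\T)=0$.
So $X\preceq X'$ implies $X'\preceq X$.
Thus $\preceq$ is an equivalence relation, and there are no nonzero maps between different classes.

Let $F$ be a test complex exact on $\X$.
It is strongly exact on each module in $\X$, and by Lemma \ref{link} each class has a common frame.
By Theorem \ref{detect}, it suffices to show that $F$ is exact on $M$.
If $\X$ contains a module of depth at most one, then there is only one class by Proposition \ref{split}(2), and Proposition \ref{key} applies.

Otherwise $\depth M\ge2$.
Let $U$ be the punctured spectrum, and choose $f:X\to M$ with $X\in\X$ that is a split epimorphism at each point of $U$.
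Write $X=X_1\oplus\cdots\oplus X_r$ by grouping the indecomposable summands according to their classes.
For $\p\in U$, every endomorphism of $X_\p$ is diagonal.
Applying this to an idempotent with image $\kernel f_\p$, we get $M_\p=\bigoplus_if(X_i)_\p$ with $f(X_i)_\p\in\add(X_i)_\p$.
So the sheaf of $M$ on $U$ decomposes accordingly.
Since $\depth M\ge2$, the module of its sections is $M$.
Hence $M=\bigoplus_iM_i$ with $(M_i)_\p\in\add(X_i)_\p$ for $\p\in U$.
Proposition \ref{key} shows that $F$ is exact on each $M_i$.
\end{proof}

For $M\in\mod R$ put $\ass^1M=\{\p\in\spec R\mid\H^1_\p(M_\p)\ne0\}$, and let $\ass^1\X$ be the union of these sets over $M\in\X$.

\begin{thm}\label{support}
If $\X$ is $\Hom$-ideal and extension-closed, then
$$
\X=\{M\in\mod R\mid\ass M\subseteq\ass\X\text{ and }\ass^1M\subseteq\ass^1\X\}.
$$
\end{thm}

\begin{proof}
Let $M$ lie in the right-hand side.
Lemma \ref{loc}(1), Proposition \ref{local} and induction on the height of $\p$ give $M_\p\in\X_\p$ for all $\p$.
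By Lemma \ref{loc}(2) we have $M\in\X$.
\end{proof}

We call $\p$ an {\em exceptional prime} of $\X$ if $R_\p$ is regular of dimension two and $\X_\p=\E(R_\p)$.

\begin{lem}\label{exc}
Let $\X$ be $\Hom$-ideal and extension-closed.
If $\p\in\ass\X\setminus\ass^1\X$ and $\X_\p\ne\fl R_\p$, then $\p$ is an exceptional prime of $\X$.
\end{lem}

\begin{proof}
We may assume that $(R,\m,k)$ is local with $\p=\m$.
Let $X\in\X$ and $X'=X/\H^0_\m(X)$.
The map $\Hom(X',X)\to\End(X')$ has kernel and cokernel of finite length, and $\H^0_\m(\End(X'))=0$.
So its cokernel embeds in $\H^1_\m(\Hom(X',X))=0$.
Hence $X\to X'$ splits, and $X'\in\X$.
Since $k\in\X$, the same argument shows that every extension of $X'$ by $k$ splits, so $X'$ is free.
As $X'\ne0$ for some $X$, we get $\X=\E(R)$ and $\depth R\ge2$.
The modules $\Hom(N,R)$ lie in $\X$ and have positive depth, so they are free.
Now apply Remark \ref{elem}(2).
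\end{proof}

A KE-closed subcategory $\K$ is closed under direct summands, and it is $\Hom$-ideal \cite[Remark 2.4(2)]{IMST}.
Let $\Theta(\K)$ be the set of prime ideals $\p$ such that $R_\p$ is regular of dimension two and $\ass\K_\p=\{0,\p R_\p\}$.
For $\Sigma\subseteq\Theta(\K)$ put
$$
\K_\Sigma=\{M\in\K\mid\ass^1M\cap\Sigma=\emptyset\}.
$$
By Remark \ref{elem}(3), this subcategory is $\Hom$-ideal and extension-closed.

\begin{thm}\label{class}
\begin{enumerate}[\rm(1)]
\item
A $\Hom$-ideal extension-closed subcategory is closed under kernels if and only if it has no exceptional prime.
\item
The map $(\K,\Sigma)\mapsto\K_\Sigma$ is a bijection from the set of pairs with $\K$ KE-closed and $\Sigma\subseteq\Theta(\K)$ to the set of $\Hom$-ideal extension-closed subcategories of $\mod R$.
Its inverse sends $\X$ to the smallest KE-closed subcategory containing $\X$ and the set of exceptional primes of $\X$.
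\end{enumerate}
\end{thm}

\begin{proof}
Let $\X$ be $\Hom$-ideal and extension-closed, with set of exceptional primes $\Sigma$.
Let $f(\p)$ be the minimum of $2$ and the numbers $\depth X_\p$ with $X\in\X$.
By the depth lemma,
$$
\K=\{M\in\mod R\mid\depth M_\p\ge f(\p)\text{ for all }\p\}
$$
is KE-closed.
We have $\ass\K=\ass\X$, and so $\Sigma\subseteq\Theta(\K)$ and $\X\subseteq\K_\Sigma$.
Conversely, let $M\in\K_\Sigma$ and $\p\in\ass^1M$.
Then $f(\p)\le1$.
If $f(\p)=1$, then $\p\in\ass^1\X$.
Suppose $f(\p)=0$.
As $M_\p$ is not of finite length and $\ass M\subseteq\ass\X$, we have $\X_\p\ne\fl R_\p$.
Since $\p\notin\Sigma$, Lemma \ref{exc} gives $\p\in\ass^1\X$ again.
Theorem \ref{support} now yields $\X=\K_\Sigma$.

This proves the surjectivity in (2), and shows that $\X$ is KE-closed if $\Sigma=\emptyset$.
If $\p\in\Sigma$, then there are $X,X'\in\X$ and a map $X_\p\to X'_\p$ whose kernel has $\p R_\p$ as a direct summand.
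This kernel is the localization of the kernel of a map $X\to X'$, so $\X$ is not closed under kernels.
Thus (1) holds.

It remains to recover an arbitrary pair $(\K,\Sigma)$ from $\K_\Sigma$.
Let $M\in\K$ and put $\Sigma'=\Sigma\cap\ass^1M$.
We show that $\Sigma'$ is finite.
Each $\p\in\Sigma'$ contains a unique minimal prime $\p_0$, and $R_{\p_0}$ is a field.
For each such $\p_0$, embed the image $M'$ of $M\to M_{\p_0}$ in a finitely generated free $R/\p_0$-module $P$.
Then $M'_\p=M_\p/\H^0_\p(M_\p)$, and so $\H^1_\p(M_\p)\cong\H^0_\p((P/M')_\p)$.
Hence $\p$ lies in the finite set $\ass P/M'$, and $\H^1_\p(M_\p)$ has finite length.

Fix $\p\in\Sigma'$.
As $\H^1_\p(M_\p)=\varinjlim\Ext^1((R/\p^n)_\p,M_\p)$, there is an extension of a finite length $R_\p$-module $L$ by $M_\p$ whose connecting map $L\to\H^1_\p(M_\p)$ is surjective.
Its middle term has vanishing $\H^1_\p$.
We have $L\in\K_\p$ by Remark \ref{elem}(1).
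Applying $\Hom(R/\p^n,-)$ for large $n$, we find $Y(\p)\in\K$ that is killed by a power of $\p$ and such that $L$ is a direct summand of $Y(\p)_\p$.
After multiplication by a unit of $R_\p$, our extension comes from a class in $\Ext^1(Y(\p),M)$.
These classes together define an exact sequence
$$
0\to M\to X\to Y\to0,\qquad Y=\textstyle\bigoplus_{\p\in\Sigma'}Y(\p).
$$
Distinct primes of height two are incomparable, so $X,Y\in\K_\Sigma$, and $X_\q\cong M_\q$ for all $\q\in\Theta(\K)\setminus\Sigma$.

Thus $\K$ is the smallest KE-closed subcategory containing $\K_\Sigma$.
By (1) and Lemma \ref{exc} we have $\Theta(\K)\subseteq\ass^1\K$.
The exact sequences above then show that $\Sigma=\Theta(\K)\setminus\ass^1\K_\Sigma$.
So the map in (2) is injective, and the description of its inverse follows from the first paragraph.
\end{proof}

\begin{cor}
All $\Hom$-ideal extension-closed subcategories of $\mod R$ are closed under kernels if and only if no localization $R_\p$ is regular of dimension two.
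\end{cor}

\begin{proof}
The ``if'' part is Theorem \ref{class}(1).
Suppose that $R_\p$ is regular of dimension two, and let $\p_0\subset\p$ be the minimal prime.
The modules $M$ with $\ass M\subseteq\{\p_0,\p\}$ form a KE-closed subcategory $\K$ with $\p\in\Theta(\K)$, and $\K_{\{\p\}}$ is not closed under kernels.
\end{proof}

\begin{ex}
If $R$ is $(S_2)$-excellent, for instance excellent, then the KE-closed subcategories correspond to the $2$-Bass functions on $\spec R$ by \cite[Theorem A]{KS2}.
Theorem \ref{class} then describes the $\Hom$-ideal extension-closed subcategories in terms of $\spec R$ and its regular locus.
For a normal local domain of dimension two, the KE-closed subcategories are the torsionfree ones and $\cm(R)$ by \cite[Theorem B]{KS1}.
Our list adds nothing if $R$ is singular, and it adds the single subcategory $\E(R)$ if $R$ is regular.
\end{ex}

\section{Modules of finite length and regular covers}\label{s6}

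In this last section we prove Theorem \ref{i3}.
The computation in the next proof is modeled on arguments for $\Tor$-rigidity in \cite{LV,CGTT,CT,DK}, where it is applied to minimal resolutions of finitely generated modules.
Theorem \ref{detect} turns it into a statement about filtrations.

\begin{thm}\label{fl}
Let $(R,\m,k)$ be local, and let $L\subsetneq N$ be modules in $\mod R$ with $N/L$ of finite length.
Then $\ext N/L=\fl R$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item
One has $\m L:_N\m=L$.
\item
One has $\depth N>0$ and $L=\m L'$ for a submodule $L'$ of $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be a test complex exact on $N/L$.
By Theorem \ref{detect}, it suffices to show that $F$ is exact on $k$.
Choose $n$ with $\m^nN\subseteq\m L$.
In case (2), fix $c$ with $\m^cN\subseteq L'$, and take $n$ so large that also $\m^nN:_N\m^c\subseteq L$.
This is possible by the Artin--Rees lemma, as $\m$ contains an $N$-regular element.

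The complex $F/\m^nF$ of free $R/\m^n$-modules is the direct sum of a contractible complex and a complex $P$ whose differentials have entries in $\m$.
We must show $P_0=0$.
For a submodule $V$ of $N$ containing $\m^nN$, write $VP_i$ for $(V/\m^nN)\otimes P_i$.
Put $B=\beta(NP_0)$.
Exactness on $N/L$ gives
\begin{equation}\label{eq}
B\cap LP_{-1}=\beta(LP_0)\subseteq\m LP_{-1}.
\end{equation}
We claim that $B\subseteq LP_{-1}$.
In case (1), if this failed, there would be $b\in B\setminus LP_{-1}$ with $\m b\subseteq LP_{-1}$.
By \eqref{eq} the coordinates of $b$ would lie in $\m L:_N\m=L$, which is absurd.
In case (2), the module $B'=\beta(L'P_0)$ lies in $LP_{-1}$.
So \eqref{eq} gives $B'=\m B'$, whence $B'=0$.
Therefore $\m^cB=0$, and the claim follows from the choice of $n$.

The claim says that $\beta$ is zero on $(N/L)\otimes P_0$.
So $\alpha$ maps onto this module.
As $\alpha$ has entries in $\m$, we obtain $P_0=0$.
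\end{proof}

\begin{cor}\label{ideals}
Let $(R,\m)$ be a local ring of positive depth.
\begin{enumerate}[\rm(1)]
\item
If an $\m$-primary ideal $I$ is integrally closed, or has the form $\m J$, then $\ext R/I=\fl R$.
\item
Let $R$ be reduced of dimension one, with module-finite integral closure $S$ and conductor $\c$.
Then $\ext\c=\tf R$.
If $S\ne R$, then also $\ext R/\c=\fl R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As $\m$ is a faithful module, the elements of $\m I:\m$ are integral over $I$.
So Theorem \ref{fl} applies in both cases.

(2) The ring $S$ is a finite product of principal ideal domains.
Thus $\c\cong S$, and every ideal of $S$ lies in $\add S$.
Theorem \ref{torf}(1) gives $\ext S=\tf R$.
The ideal $\c$ is integrally closed in $S$, and hence in $R$, so (1) gives the last assertion.
\end{proof}

It follows that any half exact additive functor that vanishes on such a module $R/I$ vanishes on $k$.
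For example, $\Tor_i(R/I,T)=0$ for one $i$ implies $\Tor_i(k,T)=0$ for the same $i$, with no finiteness assumption on $T$.

\begin{thm}\label{herzog}
Let $R\subseteq S$ be a module-finite extension, where $S$ is a regular local ring of dimension two.
Then $\ext S=\cm(R)$.
\end{thm}

\begin{proof}
The ring $(R,\m)$ is a local domain of dimension two, and $\ext S\subseteq\cm(R)$.
As $R^h\otimes S$ is the henselization of $S$, Lemma \ref{hens} lets us assume that $R$ is henselian.
Let $M\in\cm(R)$, and let $F$ be a test complex exact on $S$.
For $N\in\mod R$, the $S$-module $\Hom_R(N,S)$ is the kernel of a map of free $S$-modules, so it is free.
Hence $F$ is strongly exact on $S$.
The indecomposable summands of the $R$-module $S$ are torsionfree, so there are nonzero maps between any two of them in both directions.
By Lemma \ref{link} they have a common frame.

For $\p\ne\m$ the ring $S_\p$ is a principal ideal domain, and Theorem \ref{torf}(1) gives $M_\p\in\tf R_\p=\ext S_\p\subseteq(\ext S)_\p$.
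Proposition \ref{key} shows that $F$ is exact on $M$, and Theorem \ref{detect} yields $M\in\ext S$.
\end{proof}

\begin{rem}
The theorem does not extend to dimension three.
Let $S=\mathbb{C}[\![x,y,z]\!]$, and let $R$ be its second Veronese subring.
The $R$-module $S$ is locally free on the punctured spectrum, and $\End_R(S)\cong S^{\oplus2}$ has depth three.
The depth lemma gives $\Ext^1_R(S,S)=0$, so $\ext S=\add S$.
The first syzygy $\Omega S$ is maximal Cohen--Macaulay, but it is not in $\add S$ because $\Ext^1_R(S,\Omega S)\ne0$.
\end{rem}

\end{document}
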